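\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Sharp gradient integrability in contractible sets]{Sharp gradient integrability for the $p-$Laplacian\\ in contractible sets of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal exponent of global gradient integrability for the Dirichlet $p-$Laplacian in arbitrary contractible open subsets of $\R^N$, for every $N\ge 3$ and $N-1<p\le N-1+c_0\,N^{1/4}$, with $c_0>0$ an absolute constant. The exponent is $(N-1)(p-1)/(N-2)$, and at this exponent a weak-type estimate holds. This is a counterpart in space of Brennan's conjecture. It covers the conformal case $p=N$ in all sufficiently large dimensions. For the remaining $p>N-1$ we give an explicit admissible exponent. The main tool is a regularized distance from the boundary, built from a weak curve shortening flow.
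\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Initial motivation: the value of a universal exponent}

Let $\Omega\subseteq\R^N$ be a contractible open set with finite inradius and let $u\in W^{1,N}_0(\Omega)$ be an eigenfunction of the $N-$Laplacian, with eigenvalue $\lambda$. Braglia and Brasco \cite[Corollary 6.4]{BB} showed that there are $\delta,C>0$, independent of $\Omega$ and $u$, such that
\begin{equation}\label{BB}
u\in W^{1,N(1+\delta)}_0(\Omega)\qquad\text{and}\qquad
\|\nabla u\|_{L^{N(1+\delta)}(\Omega)}\le C\,\big(\sqrt[N]{\lambda}\big)^{\frac{1+2\delta}{1+\delta}}\,\|u\|_{L^N(\Omega)}.
\end{equation}
Their proof follows Kilpel\"ainen and Koskela \cite{KK} and rests on Gehring's Lemma, which does not tell how large $\delta$ can be. Let $\delta_N$ be the supremum of the admissible values.

For $N=2$ the problem is tied to Brennan's conjecture \cite{Br}: the derivative of a conformal map onto the disk belongs to $L^q$ for $4/3<q<4$. This was recently proved in \cite{OAI}, and a shorter proof of a stronger statement is given in \cite{BIPS}. Both arguments count the critical points of potentials attached to a conformal map, and use the topology of the plane. For $N\ge3$ we know of no sharp result. We will prove the following.

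\begin{Theorem}\label{thm:conformal}
There exists $N_0$ such that
\[
\delta_N=\frac{1}{N\,(N-2)},\qquad\text{for every}\ N\ge N_0.
\]
In every dimension $N\ge 3$ we have $1/N^2<\delta_N\le 1/(N\,(N-2))$.
\end{Theorem}

\subsection{Description of the main result}
We will use only one consequence of contractibility (see Lemma \ref{lm:contractible}).

\begin{Definition}
A non-empty open set $\Omega\subsetneq\R^N$ {\it has no cavities} if every connected component of $\R^N\setminus\Omega$ is unbounded.
\end{Definition}

No assumption is made on the boundary, the volume or the inradius. We consider weak solutions of
\begin{equation}\label{problem}
-\Delta_p u=f\quad\text{in}\ \Omega,\qquad u\in W^{1,p}_0(\Omega),\qquad f\in L^{p'}(\Omega),
\end{equation}
and for $N\ge3$ and $p>N-1$ we set
\[
q_*=\frac{(N-1)\,(p-1)}{N-2}>p.
\]

\begin{main}
There is an absolute constant $0<c_0\le 1$ with the following property. Let $N\ge 3$ and
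\begin{equation}\label{range}
N-1<p\le N-1+c_0\,N^{1/4}.
\end{equation}
Let $\Omega\subsetneq\R^N$ have no cavities and let $u$ solve \eqref{problem}.
\begin{enumerate}
\item[(i)] If $p\le q<q_*$ and $f\in L^{q/(p-1)}(\Omega)$, then $u\in W^{1,q}_0(\Omega)$ and
\[
\|\nabla u\|_{L^q(\Omega)}^p\le C\,\|u\|_{L^q(\Omega)}\,\|f\|_{L^{q/(p-1)}(\Omega)},\qquad C=C(N,p,q).
\]
\item[(ii)] If $f\in L^\gamma(\Omega)$ for some $\gamma>(N-1)/(N-2)$, then
\[
\|\nabla u\|_{L^{q_*,\infty}(\Omega)}\le C\,\Big[\|u\|_{L^p(\Omega)}+\big(\|f\|_{L^{p'}(\Omega)}+\|f\|_{L^\gamma(\Omega)}\big)^{\frac1{p-1}}\Big],\qquad C=C(N,p,\gamma).
\]
\item[(iii)] The exponent is optimal. If $\Omega$ is the starshaped set $\Omega_1=B_1(0)\setminus\{s\,\mathbf{e}_1:\ 0\le s\le1\}$ and $0\le f\not\equiv0$, then $\nabla u\notin L^{q_*}(\Omega)$. This holds for every $p>N-1$.
\end{enumerate}
\end{main}

Outside the range \eqref{range} we do not determine the optimal exponent, but we have an explicit bound.

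\begin{Theorem}\label{thm:explicit}
For every $N\ge 3$ and $p>N-1$, the conclusion of {\rm (i)} holds for all $q\ge p$ such that
\begin{equation}\label{explicit}
(q-p+1)\,(N\,q-N+1)<q^2.
\end{equation}
\end{Theorem}

\subsection{Comments on the assumptions}
\begin{itemize}
\item {\it The lower bound on $p$:} for $p\le N-1$ a curve has zero $p-$capacity, so a contractible set need not have a thick complement. The condition $p>N-1$ is the one in \cite[Section 5]{BB}.
\vskip.2cm
\item {\it The upper bound on $p$:} some restriction is to be expected. Akman, Lewis and Vogel \cite{ALV2} proved that there is a positive $p-$harmonic function outside a half-line, vanishing on it, which is homogeneous of degree $1-(N-1)/p$. Its gradient is not in $L^{Np/(N-1)}$ near the tip, and this exponent is smaller than $q_*$ when $p>(N-1)^2$. In the range \eqref{range} the worst singularity lies along a segment, while in Brennan's problem it sits at the tip. The power $1/4$ is not optimized.
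\vskip.2cm
\item {\it The constant $c_0$:} it is effective but very small, so $N_0$ is very large. The exact value of $\delta_N$ for $3\le N<N_0$ remains open. For $p=N=3$, our results place the critical exponent between $2+\sqrt2$ and $4$.
\end{itemize}

\subsection{Comments on the proof}
Let $d$ be the distance from $\R^N\setminus\Omega$. If this set is a straight line, then
\begin{equation}\label{line}
|\nabla d|=1,\qquad \mathrm{div}\,(d^{2-N}\,\nabla d)\le 0,
\end{equation}
in fact with equality. Whenever \eqref{line} holds we have a sharp weighted Hardy inequality, and comparing it with a Caccioppoli inequality gives the exponent $q_*$. This comparison is Agmon's method \cite{Ag}, used for boundary decay by Davies \cite{Da}. But \eqref{line} fails near tips, and on the outer side of any bend.

The main point of the paper is that \eqref{line} can be repaired for {\it every} set without cavities. In Theorem \ref{thm:D} we construct a function $D$, comparable to $d$, such that
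\[
-\mathrm{div}\Big(D^{2-N}\,\frac{\nabla D}{|\nabla D|}\Big)\ge c\,\frac{N^2}{\log^2N}\,\big(\log|\nabla D|\big)^2\,D^{1-N}.
\]
In particular, $(N-2)\log D$ is a supersolution of the level set equation of inverse mean curvature flow \cite{HI}. The failure of $|\nabla D|=1$ causes an error in Agmon's method. This error is also quadratic in $\log|\nabla D|$, and under \eqref{range} the right-hand side above absorbs it pointwise. Thus nothing is lost in the exponent.

Roughly speaking, $\{D\le r\}$ is a union of tubes of radius $r$ around curves of $\R^N\setminus\Omega$, each pinned at one end and moved by curvature for a time $r^2/(2\,(N-2))$. We obtain the flow by repeatedly taking midpoints of chords of fixed length. This is a version of the game of Kohn and Serfaty \cite{KS}, and its limit is a weak flow in the spirit of Ambrosio and Soner \cite{AS}, who also studied the distance from such flows. Connectedness survives each step by a ``moving ladder'' argument, as in \cite{GPY}.

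\subsection{Plan of the paper}
Section \ref{sec:2} reduces gradient estimates to weighted estimates for $u$. The function $D$ is constructed in Section \ref{sec:3} and the Main Theorem is proved in Section \ref{sec:4}. Section \ref{sec:5} is independent of these two sections, and derives Theorem \ref{thm:explicit} from an explicit Hardy inequality. Section \ref{sec:6} contains the proof of Theorem \ref{thm:conformal}, a H\"older estimate and a lower bound for the dimension of $p-$harmonic measure.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Throughout, $N\ge3$ and $p>N-1$. We write $K=\R^N\setminus\Omega$, $d=\mathrm{dist}(\cdot,K)$ and $\widehat d=\min\{d,1\}$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. For a symmetric matrix $S$ we put $S[\xi]=\langle S\xi,\xi\rangle$. Given a solution of \eqref{problem} and $q\ge p$, we set
\begin{equation}\label{Nq}
\gamma=\frac{q}{p-1},\qquad \mathcal N_q=\|u\|_q^q+\|f\|_\gamma^\gamma.
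\end{equation}
We only use exponents with $q\le 3\,p$ or $p\ge N$. For these $W^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$, because $p^*>3\,p$ when $N-1<p<N$.

\subsection{Basics}

\begin{Lemma}\label{lm:contractible}
A contractible open set $\Omega\subsetneq\R^N$ has no cavities.
\end{Lemma}
\begin{proof}
Suppose that $a$ lies in a bounded component of $K$. By the \v{S}ura-Bura Theorem, $a$ belongs to a compact set $K_0\subseteq K$ which is open in $K$. Take $\chi\in C^\infty_0(\R^N)$ equal to $1$ near $K_0$ and to $0$ near $K\setminus K_0$. Then $\mathrm d\chi$ has compact support in $\Omega$. The form $\omega=*\,\mathrm d|x-a|^{2-N}$ is closed, hence exact, in $\Omega$. So $\int \mathrm d\chi\wedge\omega=0$. But this integral is a non-zero multiple of $\chi(a)=1$.
\end{proof}

\begin{Lemma}[Approximation]\label{lm:approx}
Let $u$ solve \eqref{problem} with $f\in L^\gamma(\Omega)$. There are open sets $\Omega_j\Subset\Omega$ and $u_j\in W^{1,p}_0(\Omega_j)\cap L^\infty(\Omega_j)$ solving $-\Delta_pu_j=f_j$ in $\Omega_j$, such that $u_j\to u$ in $L^q(\Omega)$ and $f_j\to f$ in $L^\gamma(\Omega)$.
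\end{Lemma}
\begin{proof}
Let $\Omega_j$ be an increasing exhaustion of $\Omega$. Let $h=f+|u|^{p-2}u\in L^{p'}\cap L^\gamma$ and let $h_j$ be its truncation at height $j$. Put $\|v\|^p=\|v\|_p^p+\|\nabla v\|_p^p$ and let $u_j$ minimize $\|v\|^p/p-\int h_j\,v$ on $W^{1,p}_0(\Omega_j)$. By the maximum principle $|u_j|^{p-1}\le j$. The sequence is bounded in $W^{1,p}_0(\Omega)$. Every weak limit minimizes $\|v\|^p/p-\int h\,v$ on $W^{1,p}_0(\Omega)$, so it equals $u$. Moreover $\|u_j\|^p=\int h_j\,u_j\to\int h\,u=\|u\|^p$. Hence $u_j\to u$ strongly in $W^{1,p}$, and so in $L^q$. Take $f_j=h_j-|u_j|^{p-2}u_j$.
\end{proof}

By this lemma and Fatou's Lemma, in order to bound a weighted integral of $|u|^q$ by $\mathcal N_q$ we may assume that
\begin{equation}\label{reduction}
\begin{array}{c}
\text{$u$ is bounded with compact support in $\Omega$, and the equation can be tested}\\
\text{with $|u|^{q-p}\,u\,\chi$, for every $\chi$ locally Lipschitz in $\Omega$.}
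\end{array}
\end{equation}

\begin{Lemma}[From $u$ to $\nabla u$]\label{lm:whitney}
Let $u$ solve \eqref{problem} with $f\in L^\gamma(\Omega)$. For $j\ge0$ let
\[
A_j=\{2^{-j-1}<\widehat d\le 2^{-j}\},\qquad \widetilde A_j=\{2^{-j-2}<\widehat d\le 2^{-j+1}\}.
\]
Then, with $C=C(N,p,q)$,
\[
\int_{A_j}|\nabla u|^q\,dx\le C\int_{\widetilde A_j}\Big[\big(|u|/\widehat d\,\big)^q+\big(\widehat d\,|f|\big)^\gamma\Big]\,dx.
\]
If $u/\widehat d\in L^q(\Omega)$, then $u\in W^{1,q}_0(\Omega)$.
\end{Lemma}
\begin{proof}
We use the interior nonlinear Calder\'on-Zygmund estimate \cite{Iw,DM,KZ}: if $-\Delta_pu=\mathrm{div}\,H$ in a ball $2B$, then
\[
\fint_B|\nabla u|^q\,dx\le C\,\Big(\fint_{2B}|\nabla u|^p\,dx\Big)^{\frac qp}+C\fint_{2B}|H|^\gamma\,dx.
\]
Let $B$ have radius $\varrho$, with $4B\subseteq\Omega$. Let $H$ be $\mathbf e_1$ times the primitive of $f\,1_{2B}$ in the variable $x_1$, so that $\|H\|_{L^\gamma(2B)}\le 4\,\varrho\,\|f\|_{L^\gamma(2B)}$. With the Caccioppoli and H\"older inequalities we get
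\[
\int_B|\nabla u|^q\,dx\le C\int_{4B}\big[(|u|/\varrho)^q+(\varrho\,|f|)^\gamma\big]\,dx.
\]
Now cover $A_j$ by balls $B$ of radius $2^{-j-4}$ centered in $A_j$, so that the balls $4B\subseteq\widetilde A_j$ have bounded overlap.

If $u/\widehat d\in L^q$, summing over $j$ gives $u\in W^{1,q}(\Omega)$. The functions $u\,\min\{1,(n\,d-1)_+\}$ belong to $W^{1,q}_0(\Omega)$ and converge to $u$ in $W^{1,q}(\Omega)$ as $n\to\infty$.
\end{proof}

\section{A regularized distance}\label{sec:3}

This section is devoted to the following purely geometric result. In it, we write $k=N-2$.

\begin{Theorem}\label{thm:D}
There are absolute constants $c_1>0$ and $C_1\ge1$ with the following property. If $\Omega\subsetneq\R^N$ has no cavities, there is a locally Lipschitz function $D$ on $\Omega$ such that
\begin{equation}\label{Dbounds}
\frac{d}{C(N)}\le D\le C(N)\,d,\qquad |\nabla D|\ge\frac1{17},\qquad |\nabla D|^N\le C_1\,N^{7/10},
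\end{equation}
almost everywhere and, in the sense of distributions in $\Omega$,
\begin{equation}\label{Dsuper}
-\mathrm{div}\Big(D^{2-N}\,\frac{\nabla D}{|\nabla D|}\Big)\ge c_1\,\frac{N^2}{\log^2N}\,\big(\log|\nabla D|\big)^2\,D^{1-N}.
\end{equation}
\end{Theorem}

\subsection{A pinned curve shortening flow}
Let $\widehat K=K\cup\{\infty\}$ be the one-point compactification of $K$. In the next statement, $(a,z,t)\in\mathcal M$ should be read as ``at time $t$, the point $z$ belongs to the flow of $K$ pinned at $a$''.

\begin{Proposition}\label{prop:flow}
There is a closed subset $\mathcal M$ of $\widehat K\times\R^N\times(0,\infty)$ such that:
\begin{enumerate}
\item[(a)] for all $a\in K$ and $t,\varrho>0$, there is $z$ with $|z-a|=\varrho$ and $(a,z,t)\in\mathcal M$;
\item[(b)] if $(a,z,t)\in\mathcal M$, then $d(x)^2\le|x-z|^2+t/k$ for every $x\in\R^N$;
\item[(c)] let $(a,z,t)\in\mathcal M$ with $z\ne a$ and let $\Xi$ be smooth near $(z,t)$. If the restriction of $\Xi$ to $\mathcal M_a=\{(z',t'):(a,z',t')\in\mathcal M\}$ has a local minimum at $(z,t)$, there is a unit vector $\tau$ such that at this point
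\[
\langle\nabla\Xi,\tau\rangle=0\qquad\text{and}\qquad 2\,k\,\partial_t\Xi\le\nabla^2\Xi[\tau].
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
For $a\in K$ and $h>0$, define open sets $U_j=U_j(a,h)$ by
\[
U_0=\{d<2\,h\},\qquad U_{j+1}=B_{2h}(a)\cup\Big\{\frac{z_1+z_2}2:\ z_1,z_2\in U_j,\ |z_1-z_2|=2\,h\Big\}.
\]
Let $\mathcal M$ consist of all limits, with positive last component, of sequences $(a_i,z_i,k\,j_i\,h_i^2)$ such that $a_i\in K$, $h_i\to0$ and $z_i\in U_{j_i}(a_i,h_i)$. This set is closed.
\vskip.2cm\noindent
{\it Proof of {\rm(a)}}. By compactness of spheres, it is enough to show that the component of $U_j$ containing $a$ is unbounded. For $j=0$ this holds because $\Omega$ has no cavities. Assume it for $j$ and take a path $\xi:[0,1]\to U_j$ from $a$ to a point $b$, with $|b-a|>2\,h$ as large as we wish. For $(r,s)\in[0,1]^2$ consider the chord with endpoints
\[
z_1=\xi(s\,(1-r)),\qquad z_2=\xi(s\,(1-r)+r).
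\]
The continuous function $|z_1-z_2|-2\,h$ is negative for $r=0$ and positive for $r=1$. Its zero set separates these two sides of the square, so it contains a connected set joining the other two, $\{s=0\}$ and $\{s=1\}$. The midpoints of the corresponding chords form a connected subset of $U_{j+1}$. It contains a point at distance $h$ from $a$ and one at distance $h$ from $b$. Since $B_{2h}(a)\subseteq U_{j+1}$, the induction is complete.
\vskip.2cm\noindent
{\it Proof of {\rm(b)}}. If $z$ is the midpoint of a chord of length $2\,h$, one of the endpoints $z'$ satisfies $|x-z'|^2\le|x-z|^2+h^2$. Since $B_{2h}(a)\subseteq U_0$, induction gives $\mathrm{dist}(x,U_0)^2\le|x-z|^2+j\,h^2$ for all $z\in U_j$. We then pass to the limit.
\vskip.2cm\noindent
{\it Proof of {\rm(c)}}. By adding $|z'-z|^4+(t'-t)^2$ to $\Xi$, we can assume that the minimum is strict in a compact neighborhood $V$ of $(z,t)$. Let $a_i,h_i$ come from a sequence converging to $(a,z,t)$ as above. Let $(z_i',t_i')$ minimize $\Xi$ on the compact set
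\[
V\cap\bigcup_{j}\Big(\overline{U_j(a_i,h_i)}\times\{k\,j\,h_i^2\}\Big).
\]
Any limit point of these minimizers lies in $\mathcal M_a$, and there $\Xi\le\Xi(z,t)$. Hence $(z_i',t_i')\to(z,t)$. For large $i$ we have $t_i'>0$ and $|z_i'-a_i|>2\,h_i$. So there is a unit vector $\tau_i$ such that both points $(z_i'\pm h_i\tau_i,\,t_i'-k\,h_i^2)$ are competitors. By Taylor's formula at $(z_i',t_i')$,
\[
0\le\pm h_i\,\langle\nabla\Xi,\tau_i\rangle+h_i^2\,\Big(\frac12\,\nabla^2\Xi[\tau_i]-k\,\partial_t\Xi\Big)+O(h_i^3).
\]
Any limit point $\tau$ of $\tau_i$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
Here $c$ and $C$ denote positive {\it absolute} constants.
\vskip.2cm\noindent
{\it Step 1: definition of $D$}. We set
\[
\varepsilon=\frac4{3\,(N-1)},\qquad\beta=\frac1{1-\varepsilon},\qquad\theta=k\,\varepsilon,\qquad M=M_0\,N^{1/40},\qquad\Lambda=13\,M\sqrt N,
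\]
where $M_0\ge1$ is a large absolute constant, fixed below. Observe that
\[
\varepsilon\le\frac23\le\theta,\qquad\theta+\varepsilon=\frac43,\qquad \beta=1+\beta\,\varepsilon\le\min\{3,e^{\beta\varepsilon}\},\qquad\beta\,\varepsilon=\frac4{3\,N-7}.
\]
For $x\in\Omega$ and $(a,z,t)\in\widehat K\times\R^N\times(0,\infty)$ we put
\[
R=|x-z|,\qquad W=(1-\varepsilon)\,R^4+\varepsilon\,t^2,\qquad\psi=\frac{M^2\,t}{k\,|z-a|^2},
\]
with $\psi=0$ if $a=\infty$ and $\psi=+\infty$ if $z=a$. Finally,
\[
F(x;a,z,t)=\frac\beta4\,\log W+\beta\,\varepsilon\,\Big(\psi-\frac12\,\log t\Big),\qquad \ell(x)=\inf_{\mathcal M}F(x;\cdot),\qquad D=e^\ell.
\]
Without the term $\psi$, the minimum of $F$ in $t$ would be $\log R$, attained at $t=R^2$. The term $\psi$ keeps $z$ away from the pin.
\vskip.2cm\noindent
{\it Step 2: location of the minimizers}. We have
\begin{equation}\label{eF}
e^F=W^{1/4}\,\Big(\frac{W^{1/4}\,e^\psi}{\sqrt t}\Big)^{\beta\varepsilon}.
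\end{equation}
Fix $x\in\Omega$, write $d=d(x)$ and take $a\in K$ nearest to $x$. By (a) we can choose $|z-a|=d/N$ and $t=k\,d^2/(M N)^2$. Then $\psi=1$ and $W^{1/4}\le(1+1/N)\,d\le e^\varepsilon d$. Since $k\ge N/3$, we obtain $D(x)\le d\,\Lambda^{\beta\varepsilon}$.

On the other hand, by convexity and (b), everywhere on $\mathcal M$ we have
\[
W^{1/2}\ge(1-\varepsilon)\,R^2+\varepsilon\,t\ge(1-\varepsilon)\,(R^2+t/k)\ge e^{-\beta\varepsilon}\,d^2.
\]
Thus, by \eqref{eF}, each point of $\mathcal M$ with $e^F\le d\,\Lambda^{\beta\varepsilon}$ satisfies
\begin{equation}\label{sublevel}
\varepsilon^{1/4}\,e^\psi\le\frac{W^{1/4}\,e^\psi}{\sqrt t}\le2\,\Lambda.
\end{equation}
At these points $W^{1/4}$, $\sqrt t$ and $e^F$ are comparable to $d$, and $|z-a|/d$ is bounded below, with constants depending only on $N$. This proves the first estimate in \eqref{Dbounds}. It also shows that the infimum is attained, and that $\ell$ is locally an infimum of functions with uniformly bounded Hessians. So $\ell$ is locally semiconcave, hence locally Lipschitz and twice differentiable almost everywhere.

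From \eqref{sublevel} we have $e^\psi\le26\,M N$. Therefore, if $M_0$ is large enough, at every minimizer
\begin{equation}\label{apriori}
6\,\psi\le M^2\qquad\text{and}\qquad \frac{R\,e^\psi}{\sqrt t}\le3\,\Lambda.
\end{equation}
\vskip.2cm\noindent
{\it Step 3: second variation}. Let $\ell$ be twice differentiable at $x$, let $(a,z,t)$ be a minimizer, and put $y=x-z$ and $b=R^2/W$. Since $F(\cdot\,;a,z,t)$ touches $\ell$ from above at $x$,
\[
\nabla\ell(x)=b\,y,\qquad\nabla^2\ell(x)\le\nabla^2_xF\le b\,\mathrm{Id}+\frac{2}{W}\,y\otimes y.
\]
Let $A$ be a matrix, let $\delta>0$ and write $w=z'-z$. The function
\[
\Xi(z',t')=F(x+Aw;a,z',t')-\langle\nabla\ell(x),Aw\rangle-\frac12\,\nabla^2\ell(x)[Aw]+\delta\,|w|^2
\]
has a local minimum on $\mathcal M_a$ at $(z,t)$, because its first term is at least $\ell(x+Aw)$ there. We apply (c) and let $\delta\to0$. This gives a unit vector $\tau$, depending on $A$, with
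\begin{equation}\label{tangent}
b\,\langle y,\tau\rangle=\beta\,\varepsilon\,\langle\nabla_z\psi,\tau\rangle
\end{equation}
and
\[
2\,k\,\partial_tF-\beta\,\varepsilon\,\nabla_z^2\psi[\tau]\le\nabla^2_xF[A\tau-\tau]-\nabla^2\ell(x)[A\tau].
\]
Direct computations give
\[
2\,k\,\partial_tF=\frac\theta t\,\Big(\frac{t^2-R^4}W+2\,\beta\,\psi\Big),\qquad
\nabla_z^2\psi[\tau]\le\frac{6\,k\,\psi^2}{M^2\,t},\qquad|\nabla_z\psi|^2=\frac{4\,k\,\psi^3}{M^2\,t}.
\]
By \eqref{apriori} we conclude that
\begin{equation}\label{second}
\frac\theta t\,\Big(\frac{t^2-R^4}W+\psi\Big)\le\nabla^2_xF[A\tau-\tau]-\nabla^2\ell(x)[A\tau].
\end{equation}
The choice $A=0$ shows that $R>0$. We can then define
\[
\nu=\frac yR,\qquad v=\frac t{R^2},\qquad m=b\,R^2=\frac1{1-\varepsilon\,(1-v^2)},\qquad X=\theta\,(1-v^2).
\]
Let $P$ be the orthogonal projection on $\nu^\perp$ and let
\begin{equation}\label{mu}
\mu=N-1-\frac1b\,\mathrm{tr}\big(P\,\nabla^2\ell(x)\big).
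\end{equation}
The form $\mathrm{Id}-\nabla^2\ell(x)/b$ is non-negative on $\nu^\perp$, with trace $\mu$. Hence $\mu\ge0$ and $\nabla^2\ell(x)[\xi]\ge b\,(1-\mu)\,|\xi|^2$ for $\xi\in\nu^\perp$.

We take $A=\kappa\,P$ with $\kappa\ge0$, and write $s=\langle\nu,\tau\rangle$. The right-hand side of \eqref{second} is at most
\[
b\,\Big[3\,s^2+(1-s^2)\,\big((\kappa-1)^2-\kappa^2\,(1-\mu)\big)\Big].
\]
We multiply \eqref{second} by $t/m$. Since $b\,t=m\,v$ and $m\le\beta\le 3$, we get
\begin{equation}\label{kappa}
v\,(1-s^2)\,(2\,\kappa-\mu\,\kappa^2)\le v+X+2\,v\,s^2-\frac29\,\psi.
\end{equation}
For $\kappa=0$ this gives $\theta\,(v^2-1)+2\,\psi/9\le3\,v$, whence
\begin{equation}\label{absolute}
v\le5,\qquad\psi\le75,\qquad\frac1{17}\le m\le3.
\end{equation}
From \eqref{tangent} and \eqref{absolute}, for every $\kappa$ we have
\[
v\,s^2\le\frac{4\,k\,\beta^2\,\varepsilon^2\,\psi^3}{M^2\,m^2}\le\frac C{M_0^2}\,\psi,
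\]
with $C$ independent of $M_0$. Let $0<\sigma\le1/25$ be the absolute constant chosen in Step 4. We fix $M_0$ so large that also $v\,s^2\le\sigma\,\psi$. Then \eqref{kappa} implies
\[
(v-\sigma\,\psi)\,(2\,\kappa-\mu\,\kappa^2)\le Y:=v+X-3\,\sigma\,\psi,\qquad\text{whenever}\ 2\,\kappa-\mu\,\kappa^2\ge0.
\]
We choose $\kappa=0$ and then $\kappa=1/\mu$ (or $\kappa\to\infty$, if $\mu=0$). We arrive at
\begin{equation}\label{key}
0\le Y\le7\qquad\text{and}\qquad\mu\,Y\ge v-\sigma\,\psi.
\end{equation}
\vskip.2cm\noindent
{\it Step 4: the quadratic gain}. Since $k\,(m-1)=m\,X$, we have
\[
\Sigma:=k\,m-(N-1)+\mu=m\,X-1+\mu.
\]
We use \eqref{key} and then $\theta+\varepsilon=4/3$, to obtain
\[
\begin{split}
\Sigma\,Y&\ge m\,X\,\Big(v+X-\frac1m\Big)+2\,\sigma\,\psi-3\,\sigma\,\psi\,m\,X\\
&=\frac{m\,\theta}3\,(1+v)\,(1+4\,v)\,(1-v)^2+2\,\sigma\,\psi-3\,\sigma\,\psi\,m\,X\\
&\ge\frac2{153}\,(1-v)^2+2\,\sigma\,\psi-72\,\sigma\,\psi\,|1-v|.
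\end{split}
\]
By Young's inequality and $\psi\le75$, for a small absolute $\sigma$ the last line is at least $(1-v)^2/153+\sigma\,\psi$. It follows that $Y\ne0$, since $v=1$ and $\psi=0$ would give $Y=1$. Therefore
\begin{equation}\label{gain}
\Sigma\ge c\,\big((1-v)^2+\psi\big).
\end{equation}
\vskip.2cm\noindent
{\it Step 5: the gradient of $D$}. At the point $x$ we have $\nabla D=g\,\nu$, where
\[
g=m\,\frac DR,\qquad\frac DR=m^{-\beta/4}\,\Big(\frac{e^\psi}{\sqrt v}\Big)^{\beta\varepsilon}.
\]
By the arithmetic-geometric mean inequality $1/m\ge v^{2\varepsilon}$. So $D/R\ge1$ and $g\ge1/17$. By \eqref{apriori} and $m\le e^{\beta\varepsilon}$,
\[
g^N\le(9\,\Lambda)^{N\beta\varepsilon}=\big(117\,M_0\,N^{21/40}\big)^{\frac{4N}{3N-7}}\le C_1\,N^{7/10}.
\]
This completes the proof of \eqref{Dbounds}. Moreover $|\log m|\le C\,\varepsilon\,|1-v|$ by \eqref{absolute}, and $|\log v|\le C\,|1-v|\,\log N$ because $(3\,\Lambda)^{-2}\le v\le5$. Hence
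\[
|\log g|\le C\,\frac{\log N}N\,\big(|1-v|+\psi\big).
\]
Together with \eqref{mu}, \eqref{absolute} and \eqref{gain}, this shows that almost everywhere
\begin{equation}\label{pointwise}
k\,g-D\,\frac{\mathrm{tr}(P\,\nabla^2\ell)}{|\nabla\ell|}=\frac DR\,\Sigma\ge c_1\,\frac{N^2}{\log^2N}\,(\log g)^2.
\end{equation}
\vskip.2cm\noindent
{\it Step 6: conclusion}. On a ball $B\Subset\Omega$ we have $|\nabla\ell|\ge2\,\delta$ almost everywhere, for some $\delta>0$. Let $G$ be a smooth convex function with $G(\xi)=|\xi|$ for $|\xi|\ge\delta$, and let $\ell_n$ be mollifications of $\ell$. By semiconcavity, the functions
\[
\mathrm{div}\,\nabla G(\nabla\ell_n)=\mathrm{tr}\big(\nabla^2G(\nabla\ell_n)\,\nabla^2\ell_n\big)
\]
are uniformly bounded from above in $B$. They converge almost everywhere to $\mathrm{tr}(P\,\nabla^2\ell)/|\nabla\ell|$. By Fatou's Lemma, $\mathrm{div}\,\nu\le\mathrm{tr}(P\,\nabla^2\ell)/|\nabla\ell|$ as distributions. Since
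\[
-\mathrm{div}(D^{2-N}\nu)=D^{1-N}\,(k\,g-D\,\mathrm{div}\,\nu),
\]
inequality \eqref{Dsuper} follows from \eqref{pointwise}.\qed

\section{Proof of the Main Theorem}\label{sec:4}

\subsection{Part 1: decay at the boundary}
Let $\alpha=(p-N+1)/(p-1)$, so that $(1-\alpha)\,(p-1)=N-2$. The function $d^\alpha$ is $p-$harmonic when $K$ is a line. We show that, on average, no solution decays more slowly.

\begin{Proposition}\label{prop:decay}
Assume \eqref{range}, with $c_0$ small enough, and $p\le q\le3\,(p-1)$. Let $\Omega$ have no cavities and let $u$ solve \eqref{problem} with $f\in L^\gamma(\Omega)$, $\gamma$ as in \eqref{Nq}. Then
\[
\int_{\{0<d<r\}}\Big(\frac{|u|}{d^\alpha}\Big)^q\,dx\le C(N,p,q)\,r^{N-1}\,\mathcal N_q,\qquad\text{for every}\ r>0.
\]
\end{Proposition}
\begin{proof}
Let $D$ be given by Theorem \ref{thm:D} and write $\nabla D=g\,\nu$, with $g=|\nabla D|$. It is enough to prove the estimate with $D$ in place of $d$, under the assumption \eqref{reduction}.
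\vskip.2cm\noindent
{\it Step 1: choice of $c_0$}. We set
\[
E(g)=(g^{p-1}-1)\,(g-1),\qquad\text{so that}\quad 0\le E(g)\le p\,\max\{1,g\}^p\,(\log g)^2.
\]
We have $\alpha\,q\le3\,c_0\,N^{1/4}$ and $p\le N+N^{1/4}$. By \eqref{Dbounds}, $\max\{1,g\}^p\le(C_1N^{7/10})^{1+N^{-3/4}}$. Thus $2\,\alpha\,q\,E(g)\le C\,c_0\,N^{39/20}\,(\log g)^2$, with $C$ absolute. We can therefore fix an absolute $c_0$ such that \eqref{Dsuper} gives
\begin{equation}\label{flux}
-\mathrm{div}(D^{2-N}\nu)\ge2\,\alpha\,q\,E(g)\,D^{1-N}.
\end{equation}
From now on, constants may depend on $N,p,q$.
\vskip.2cm\noindent
{\it Step 2: two test functions}. Let $\eta=\eta(D)\ge0$ be a locally Lipschitz function of $D$ and put
\[
w=\frac{|u|}{D^\alpha},\qquad Z=\frac{D\,\nabla u}{\alpha\,u},\qquad\text{so that}\quad\nabla w=\frac{\alpha\,w}D\,(Z-g\,\nu).
\]
On $\{u=0\}$, where $\nabla u=0$ almost everywhere, we set $Z=0$. We test the equation with $\mathrm{sign}(u)\,w^{q-p+1}\eta$. Since $(|u|/D)^{p-1}=w^{p-1}D^{2-N}$, we get
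\[
\int_\Omega\frac{w^q}{D^{N-1}}\,\Big[\eta\,\langle|Z|^{p-2}Z,Z-g\,\nu\rangle+D\,\eta'\,\frac{g\,\langle|Z|^{p-2}Z,\nu\rangle}{\alpha\,(q-p+1)}\Big]\,dx\le C\int_\Omega|f|\,w^{q-p+1}\,\eta\,dx.
\]
Testing \eqref{flux} with $w^q\,\eta$ gives instead
\[
\int_\Omega\frac{w^q}{D^{N-1}}\,\Big[\eta\,\big(\langle\nu,Z-g\,\nu\rangle-2\,E(g)\big)+D\,\eta'\,\frac g{\alpha\,q}\Big]\,dx\ge0.
\]
By subtracting,
\begin{equation}\label{master}
\int_\Omega\frac{w^q}{D^{N-1}}\,\big[\eta\,\mathcal Q+D\,\eta'\,\mathcal R\big]\,dx\le C\int_\Omega|f|\,w^{q-p+1}\,\eta\,dx,
\end{equation}
where
\[
\mathcal Q=\langle|Z|^{p-2}Z-\nu,Z-g\,\nu\rangle+2\,E(g),\qquad
\mathcal R=\frac g\alpha\,\Big(\frac{\langle|Z|^{p-2}Z,\nu\rangle}{q-p+1}-\frac1q\Big).
\]
\vskip.2cm\noindent
{\it Step 3: coercivity}. We can write
\[
\mathcal Q=(|Z|^{p-1}-1)\,(|Z|-g)+2\,E(g)+(1+g\,|Z|^{p-2})\,\big(|Z|-\langle Z,\nu\rangle\big).
\]
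The first term is negative only if $|Z|$ lies between $1$ and $g$, and then it is at least $-E(g)$. Hence $\mathcal Q\ge0$, with equality only for $g=1$ and $Z=\nu$. At this point $\mathcal R>0$. Moreover $g$ ranges in a fixed compact interval, and
\begin{equation}\label{growth}
\mathcal Q\ge\frac12\,|Z|^p-C,\qquad|\mathcal R|\le C\,(1+|Z|^{p-1}).
\end{equation}
So $\mathcal R\ge c$ in a neighborhood of $(g,Z)=(1,\nu)$, while $\mathcal Q\ge c\,(1+|Z|^p)$ outside it. Consequently there are $0<\sigma<1$ and $c>0$ such that $\mathcal Q+\sigma\,\mathcal R\ge c$.
\vskip.2cm\noindent
{\it Step 4: conclusion}. For $0<r\le1$ we use \eqref{master} with
\[
\eta=\min\{D/r,1\}^\sigma\,\zeta^p,\qquad\zeta=\min\{1,(2-D)_+\}.
\]
The bracket in \eqref{master} is at least $c\,(D/r)^\sigma\ge c\,(D/r)^{N-1}$ on $\{D<r\}$. It is non-negative on $\{r<D<1\}$. On $\{1<D<2\}$ it is at least $-C$, by \eqref{growth} and Young's inequality. Since $w\le|u|$ on $\{D\ge1\}$, H\"older's inequality gives
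\[
r^{1-N}\int_{\{D<r\}}w^q\,dx\le C\,\|u\|_q^q+C\,\|f\|_\gamma\,\Big(\int_{\{D<1\}}w^q\,dx+\|u\|_q^q\Big)^{1/\gamma'}.
\]
All the integrals are finite by \eqref{reduction}. Taking $r=1$ and using Young's inequality, we find $\int_\Omega w^q\,dx\le C\,\mathcal N_q$. This settles the case $r\ge1$. Inserting it in the last display settles the case $r<1$.
\end{proof}

\subsection{Part 2: gradient estimates}
Observe that $(1-\alpha)\,q=(N-1)\,q/q_*$, and that $\gamma\ge(N-1)\,(1-q/q_*)$ because $\gamma\ge1$. Thus Proposition \ref{prop:decay} and Lemma \ref{lm:whitney} give
\begin{equation}\label{shell}
\int_{A_j}\Big[|\nabla u|^q+\big(|u|/\widehat d\,\big)^q\Big]\,dx\le C\,\mathcal N_q\,2^{-j\,(N-1)\,(1-q/q_*)},\qquad\text{for}\ p\le q\le3\,(p-1).
\end{equation}
Note that $q_*\le2\,(p-1)$ lies in the interior of this range.
\vskip.2cm\noindent
{\it Proof of {\rm(i)}}. For $q<q_*$ we sum \eqref{shell} over $j$. By Lemma \ref{lm:whitney} we have $u\in W^{1,q}_0(\Omega)$, and $\|\nabla u\|_q^q\le C\,\mathcal N_q$. Dilations preserve the absence of cavities, so we can apply this to $u(\varrho\,x)$. We find
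\[
\|\nabla u\|_q\le C\,\Big[\varrho^{-1}\,\|u\|_q+\big(\varrho\,\|f\|_{q/(p-1)}\big)^{\frac1{p-1}}\Big],\qquad\text{for every}\ \varrho>0,
\]
and we optimize in $\varrho$.
\vskip.2cm\noindent
{\it Proof of {\rm(ii)}}. By homogeneity, assume that the bracket in (ii) equals $1$. With $\gamma$ as in (ii), let $q_2=\min\{\gamma,3\}\,(p-1)>q_*$. The bound $\|\nabla u\|_p^p\le\|f\|_{p'}\|u\|_p$, the Sobolev embedding and interpolation give $\mathcal N_p+\mathcal N_{q_2}\le C$. Given $T>0$, define $\varrho$ by $\varrho^{N-1}=T^{-q_*}$. We use \eqref{shell} with $q=p$ if $2^{-j}\le\varrho$, and with $q=q_2$ otherwise. By Chebyshev's inequality,
\[
|\{|\nabla u|>T\}|\le C\,T^{-p}\,\varrho^{(N-1)(1-p/q_*)}+C\,T^{-q_2}\,\varrho^{(N-1)(1-q_2/q_*)}=2\,C\,T^{-q_*}.
\]

\subsection{Part 3: optimality}
Let $p>N-1$, $\Omega=\Omega_1$ and $0\le f\not\equiv0$. Then $0\le u\not\equiv0$. Suppose that $\nabla u\in L^{q_*}$, that is $|\nabla u|^{p-1}\in L^{(N-1)'}$. Points have zero $(N-1)-$capacity in $\R^{N-1}$. So there are Lipschitz functions $0\le\chi_n\le1$, vanishing near the $x_1-$axis, with $\chi_n\to1$ almost everywhere and $\nabla\chi_n\to0$ in $L^{N-1}(B_1)$. We test the equation with $\chi_n\,\varphi$, where $\varphi\in C^\infty_0(B_1)$. In the limit we see that $-\Delta_pu=f$ in the whole ball.

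By the weak Harnack inequality for supersolutions (see \cite[Chapter 3]{HKM}), $u\ge c>0$ on $B_{1/2}$. Since $p>N-1$, it follows that $u/d\notin L^p(\Omega_1)$. This contradicts $u\in W^{1,p}_0(\Omega_1)$ and Hardy's inequality \eqref{hardyp} below. The Main Theorem is proved.\qed

\section{The remaining exponents}\label{sec:5}

\subsection{An explicit Hardy inequality}
Hardy inequalities in sets with thick complement go back to Ancona \cite{An} and Lewis \cite{Le}. Here we need a good constant.

\begin{Proposition}\label{prop:hardy}
Let $\Omega$ have no cavities and let $s>N-1$. For every non-negative $w\in W^{1,1}(\Omega)$ with compact support,
\[
H_s\int_\Omega\frac w{d^s}\,dx\le\int_\Omega\frac{|\nabla w|}{d^{s-1}}\,dx,\qquad\text{where}\ H_s=\frac{(s-1)\,(s-N+1)}s.
\]
\end{Proposition}
\begin{proof}
We may assume that $w$ is smooth and supported in $B_L=B_L(0)$. For small $\delta>0$, choose a finite $\delta-$dense subset of $K\cap B_L$. Each of its points can be reached from $\partial B_L$ by a polygonal path in $\{d<\delta\}$. We run along these paths one after the other with unit speed, which gives a piecewise affine map $\xi:[0,T]\to\R^N$. Let
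\[
d_t(x)=\mathrm{dist}\big(x,(\R^N\setminus B_L)\cup\xi([0,t])\big),\qquad V_t=\{x:\ |x-\xi(t)|=d_t(x)\}.
\]
For $x$ in the support of $w$, the function $t\mapsto d_t(x)$ is Lipschitz and non-increasing. For almost every $t$,
\[
-\partial_td_t(x)=\Theta_t(x):=1_{V_t}(x)\,\Big\langle\frac{x-\xi(t)}{|x-\xi(t)|},\xi'(t)\Big\rangle_+.
\]
Therefore, for every $e>0$,
\begin{equation}\label{layers}
\int_0^T\frac{\Theta_t(x)}{|x-\xi(t)|^{e+1}}\,dt=\frac{d_T(x)^{-e}-d_0(x)^{-e}}e.
\end{equation}
The set $V_t$ is starshaped with respect to $\xi(t)$. Hence along each ray from $\xi(t)$, the function $\Theta_t$ is constant up to some distance and zero afterwards. Also, $w$ vanishes near $\xi(t)$. An integration by parts along rays gives
\[
(s-N+1)\int\frac{w\,\Theta_t}{|x-\xi(t)|^{s+1}}\,dx\le\int\frac{|\nabla w|\,\Theta_t}{|x-\xi(t)|^{s}}\,dx.
\]
We integrate in $t$ and use \eqref{layers} with $e=s$ and $e=s-1$. Finally we let $\delta\to0$ and then $L\to\infty$, so that $d_T\to d$ and $d_0\to\infty$ uniformly on the support of $w$.
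\end{proof}

With $s=p$ and $w=|\varphi|^p$, H\"older's inequality and density give
\begin{equation}\label{hardyp}
\frac{(p-1)\,(p-N+1)}{p^2}\,\Big\|\frac\varphi d\Big\|_p\le\|\nabla\varphi\|_p,\qquad\text{for every}\ \varphi\in W^{1,p}_0(\Omega).
\end{equation}
The proof also works for $N=2$. For $N=p=2$, squaring \eqref{hardyp} returns Ancona's constant $1/16$.

\subsection{Weighted estimates}

\begin{Proposition}\label{prop:weighted}
Let $\Omega$ have no cavities and let $u$ solve \eqref{problem}, with $q$, $\gamma$ as in Section \ref{sec:2} and $f\in L^\gamma(\Omega)$. If $p\le s\le q$ and
\begin{equation}\label{condition}
\frac{s-p}{q-p+1}<\frac{H_s}q,
\end{equation}
then $J:=\int_\Omega|u|^q\,\widehat d^{\,-s}\,dx\le C(N,p,q,s)\,\mathcal N_q$.
\end{Proposition}
\begin{proof}
We assume \eqref{reduction} and $J>0$, and put $I=\int_\Omega|u|^{q-p}\,|\nabla u|^p\,\widehat d^{\,p-s}\,dx$. We test the equation with $|u|^{q-p}\,u\,\widehat d^{\,p-s}$. Since $s-p\le s/\gamma'$, H\"older's inequality gives
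\[
(q-p+1)\,I\le(s-p)\,I^{1/p'}J^{1/p}+\|f\|_\gamma\,J^{1/\gamma'}.
\]
Proposition \ref{prop:hardy} with $w=|u|^q$ gives $J\le(q/H_s)\,I^{1/p}J^{1/p'}+\|u\|_q^q$. In terms of $X=(I/J)^{1/p}$ and $\epsilon=\mathcal N_q/J$, we obtain
\[
X^{p-1}\,\big((q-p+1)\,X-(s-p)\big)\le\epsilon^{1/\gamma}\qquad\text{and}\qquad X\ge(1-\epsilon)\,\frac{H_s}q.
\]
By \eqref{condition}, these are incompatible if $\epsilon$ is smaller than a constant depending on $N,p,q,s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Condition \eqref{explicit} is \eqref{condition} with $s=q$. It implies $q<2\,(p-1)$, because $N\,q-N+1\ge2\,q$. Proposition \ref{prop:weighted} and Lemma \ref{lm:whitney} give $u\in W^{1,q}_0(\Omega)$ and $\|\nabla u\|_q^q\le C\,\mathcal N_q$. We conclude by scaling, as in the proof of (i).
\end{proof}

\section{Applications}\label{sec:6}

\subsection{Eigenfunctions in the conformal case}
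Let $u\in W^{1,N}_0(\Omega)$ solve the Lane-Emden equation
\[
-\Delta_Nu=\lambda\,|u|^{m-2}\,u,\qquad N\le m<\infty.
\]
By the Sobolev embedding, the right-hand side is in $L^\gamma(\Omega)$ for all $N'\le\gamma<\infty$. So the assumptions on $f$ in our results are satisfied. We give the details for eigenfunctions, that is $m=N$. We use the classical bound $\|u\|_\infty\le C(N)\,\lambda^{1/N}\|u\|_N$ (see \cite[Section 6.2]{BB}).

\begin{proof}[Proof of Theorem \ref{thm:conformal}]
By Lemma \ref{lm:contractible}, $\Omega$ has no cavities. If the conclusion of (i) holds for $p=N$ and $q=N\,(1+\delta)$, then $\|\nabla u\|_q\le C\,\lambda^{1/N}\|u\|_q$. Interpolation between $L^N$ and $L^\infty$ gives \eqref{BB}.

For $p=N$ we have $q_*=N+1/(N-2)$, and \eqref{range} holds as soon as $N\ge c_0^{-4}$. Thus $\delta_N\ge1/(N\,(N-2))$ in these dimensions. The opposite inequality holds for all $N\ge3$, by (iii) applied to the first eigenfunction of $\Omega_1$. Finally, for $p=N$ condition \eqref{explicit} reads $(q-N)\,(q-1)<1$. This holds for some $q>N+1/N$, so $\delta_N>1/N^2$.
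\end{proof}

By Theorem \ref{thm:conformal}, the H\"older exponent $\delta/(1+\delta)$ given by \eqref{BB} and Morrey's embedding is at best of order $N^{-2}$. The weighted estimates give an exponent of order $N^{-1}$.

\begin{Corollary}
Let $N\ge3$, let $\Omega$ have no cavities and let $u$ be a Dirichlet eigenfunction of the $N-$Laplacian, extended by zero. Then
\[
[u]_{C^{0,a}(\R^N)}\le C(N,a)\,\big(\sqrt[N]{\lambda}\big)^{1+a}\,\|u\|_N,\qquad\text{for every}\ 0<a<\frac1{(1+\sqrt{N-1})^2}.
\]
\end{Corollary}
\begin{proof}
By scaling, let $\lambda=\|u\|_N=1$. For $p=N$, condition \eqref{condition} is equivalent to $q>(s-1)\,(s-N+1)$. It holds, together with $s\le q$, for $s=N+\sqrt{N-1}$ and $q=\sqrt{N-1}/a$. By Proposition \ref{prop:weighted}, the $L^q$ average of $u$ on $B_{\widehat d(x)/2}(x)$ is at most $C\,\widehat d(x)^a$. The interior $L^\infty$ and Lipschitz estimates then give $|u|\le C\,\widehat d^{\,a}$ and $|\nabla u|\le C\,\widehat d^{\,a-1}$. To bound $|u(x)-u(y)|$, we use the second estimate if $|x-y|<\widehat d(x)/2$ and the first otherwise.
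\end{proof}

As $N\to\infty$, this threshold is asymptotic to $1/N$, the degree of the $N-$harmonic function of \cite{ALV2} vanishing on a half-line.

\subsection{Dimension of $p-$harmonic measure}
Let $\Omega$ be bounded. Let $u$ be positive and $p-$harmonic in $\{0<d<r\}$, vanishing continuously on $\partial\Omega$. Its extension by zero is $p-$subharmonic near $\partial\Omega$, and $\Delta_pu$ is called a {\it $p-$harmonic measure}. For simply connected planar sets its dimension was found by Makarov \cite{Ma} when $p=2$, and studied in \cite{LNP} for other $p$. In space, upper bounds are proved in \cite{ALV1}. We obtain the analogue of Makarov's lower bound.

\begin{Corollary}
Assume \eqref{range} and let $\Omega$ be bounded, with no cavities. Then a $p-$harmonic measure vanishes on every Borel set of Hausdorff dimension less than $1$.
\end{Corollary}
\begin{proof}
Let $v$ solve \eqref{problem} with $f=1$. By comparison, $u\le C\,v$ in $\{0<d<r/2\}$. The Harnack inequality and the interior Lipschitz estimate give $|\nabla u|\le C\,u/d\le C\,v/d$ there. By \eqref{shell}, $|\nabla u|^{p-1}\in L^{s'}$ near $\partial\Omega$ for every $s>N-1$. Thus the measure $\Delta_pu$ vanishes on compact sets of zero $s-$capacity. These include all compact sets of dimension less than $N-s$ (see \cite[Chapter 2]{HKM}). We conclude by inner regularity, taking $s$ close to $N-1$.
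\end{proof}

\end{document}
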